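\documentclass[reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\N{\mathbb N}
\def\R{\tilde R}
\def\rr{\tilde{r}}
\def\pA{\mathsf A}
\def\pB{\mathsf B}
\def\pC{\mathsf C}
\def\pD{\mathsf D}
\def\pE{\mathsf E}
\def\pF{\mathsf F}
\def\pG{\mathsf G}

\begin{document}

\title{Online size Ramsey numbers:\\ Path vs $C_4$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the size Ramsey game for graphs $G$ and $H$, Builder selects edges of $K_\N$ one at a time,
and Painter makes each of them red or blue. The online size Ramsey number $\rr(G,H)$ is the least
number of rounds in which Builder can guarantee a red $G$ or a blue $H$.
Adamski and Bednarska-Bzd\k{e}ga proved that $\rr(C_4,P_n)\le 2n-2$ for $n\ge 8$ and
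$\rr(C_4,P_7)\le 13$, and both bounds are tight. Their induction on $n$ rests on a computer search
for $7\le n\le 13$. We give a short proof of both bounds that needs no computer and uses one
strategy for all $n\ge 8$.
\end{abstract}

\section{Introduction}

For finite graphs $G$ and $H$, the game $\R(G,H)$ has two players, Builder and Painter, and its
board is the complete graph $K_\N$. A round consists of Builder selecting an uncoloured edge and
Painter giving it the colour red or blue. Builder wants a red copy of $G$ or a blue copy of $H$ to
appear early, and Painter wants to postpone this. The length of the game under optimal play is the
online size Ramsey number $\rr(G,H)$. Games of this kind go back to Beck \cite{beck}.

We consider $\R(C_4,P_n)$, where $P_n$ is the path on $n$ vertices. For $n=3,4,5,6$ the numbers
$\rr(C_4,P_n)$ are $6,8,9,11$, respectively \cite{lo,dzido,ml}. Cyman, Dzido, Lapinskas and Lo
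\cite{lo} showed that Painter can avoid all red cycles and a blue $P_n$ for $2n-3$ rounds, so
$\rr(C_4,P_n)\ge 2n-2$. Dybizba\'nski, Dzido and Zakrzewska \cite{dzido} proved that
$\rr(C_4,P_7)\ge 13$ and that $\rr(C_4,P_n)\le 3n-5$ for $n\ge 6$. The gap was closed by Adamski and
Bednarska-Bzd\k{e}ga \cite{ab}; see also the thesis \cite{thesis}. Our aim is a simpler proof of
their theorem.

\begin{theorem}[\cite{ab}]\label{main}
If $n\ge 8$, then $\rr(C_4,P_n)\le 2n-2$. Moreover, $\rr(C_4,P_7)\le 13$.
\end{theorem}

As in \cite{ab}, the lower bounds above turn this into exact results. Here $\mathcal C$ indicates
the game in which a red cycle of any length is a win for Builder.

\begin{cor}
We have $\rr(C_4,P_7)=13$, and $\rr(C_4,P_n)=\rr(\mathcal C,P_n)=2n-2$ for all $n\ge 8$.
\end{cor}

The proof in \cite{ab} contracts blue paths and applies induction on $n$. The inductive step is a
case analysis valid for $n\ge 14$, and the games with $7\le n\le 13$ are solved by a program, from
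six starting positions each. Our proof also distinguishes cases, but every case is settled below
in a few lines. We keep several blue paths at once and count Builder's spare rounds. Two lemmata
(\ref{three} and \ref{four}) show that a few spare rounds, together with a small red tree on the
ends of these paths, are enough to win \emph{however many vertices are still missing}. This is
what removes the need for computed base cases.

Several ingredients come from earlier work. The red tree that Builder tries to construct is a
variant of the butterfly of \cite{ab}, and we follow that paper in splitting the analysis according
to the first blue edge. Recording only the ends of a blue path corresponds to the contraction used
there. The move that shifts a red path by one vertex also appears in \cite{ab}, and blue paths
hanging from a red path are used by Adamski, Bednarska-Bzd\k{e}ga and Bla\v{z}ej \cite{abb} in their
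proof that $\rr(C_k,C_n)\le 2n+20k$ for even $k\ge4$ and $n\ge 3k$. No result of these papers is
used in our proof of Theorem \ref{main}.

Section \ref{prelim} introduces the bookkeeping and collects winning positions. Section
\ref{strategy} gives the strategy for $n\ge 8$, and Section \ref{last} deals with $n=7$.

\section{Preliminaries}\label{prelim}

Fix $n\ge 7$. Let $N=2n-2$ if $n\ge 8$, and let $N=13$ if $n=7$. We assume that Painter never
creates a red $C_4$, so Builder's task is to obtain a blue $P_n$ within $N$ rounds.

Builder maintains a family of vertex-disjoint blue paths, called \emph{blocks}, with at most $n$
vertices in total. A block with one vertex $x$ is \emph{trivial} and is denoted by $[x]$; its only
end is $x$. The symbol $[x,y]$ always denotes a nontrivial block with ends $x$ and $y$. An
\emph{end} means an end of a block, and a red edge is \emph{crossing} if it joins ends of different
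blocks. A vertex is \emph{free} if it lies in no block and on no coloured edge.

A \emph{position} is the coloured board together with the blocks. It has three parameters: the
number $j$ of blocks, the number $k$ of missing vertices (so the blocks cover $n-k$ vertices), and
the \emph{slack}
$$s=N-(\text{number of rounds played})-(j-1)-2k.$$
Thus $s$ is the number of spare rounds, if we allow one round for joining two blocks and two rounds
for each missing vertex. A position is \emph{winning} if Builder can obtain a blue $P_n$ by round
$N$. In particular, it is winning if $j=1$, $k=0$ and $s\ge 0$. In the \emph{starting position} no
edge is coloured and there is one trivial block. Its slack is $0$ for $n\ge 8$ and $1$ for $n=7$.
The first part of Theorem \ref{main} can now be stated as follows.

\begin{theorem}\label{main2}
For every $n\ge 8$ the starting position is winning.
\end{theorem}

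Builder uses three kinds of moves.
\begin{itemize}
\item If $k\ge 1$, he \emph{extends} an end $x$ \emph{by} a free vertex $z$, that is, he selects
$xz$. This lowers $k$ by one. If $xz$ is blue, then $z$ is appended to the block of $x$ and $s$
grows by one. If $xz$ is red, then $[z]$ is a new block and $s$ does not change.
\item He \emph{tries} an edge $xy$ between ends of different blocks. If it is blue, the two blocks
merge and $s$ does not change. If it is red, $s$ drops by one.
\item He \emph{closes} a red path $xaby$, where $x$ and $y$ are ends of different blocks, that is,
he selects $xy$. This edge must be blue, so the blocks merge and $s$ does not change.
\end{itemize}
Note that the vertex of a trivial block is still an end after it receives one blue edge. If a
strategy calls for an edge that is already coloured, Builder uses its colour and saves a round.
This does no harm, since only lower bounds on $s$ matter. The letters $j,k,s$ always refer to the
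current position.

\subsection{Three general lemmata}

\begin{lemma}\label{two}
A position with $k=0$ and $j=2$ is winning if
\begin{enumerate}[label=(\roman*)]
\item\label{twoi} there are $c$ crossing edges and $s\ge 3-c$, or
\item\label{twoii} $s\ge 1$ and the ends of a nontrivial block have a common red neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
Builder has $s+1$ rounds left. Let $[x,x']$ be a nontrivial block, in case \ref{twoii} the one from
the assumption. Let $y,y'$ be the ends of the other block; if that block is $[y]$, let $y'$ be a
free vertex instead. Any blue edge of the cycle $xyx'y'$ completes a blue $P_n$, and this cycle
cannot be red. In case \ref{twoi} Builder selects its remaining $4-c$ edges. In case \ref{twoii}
one of $y,y'$, say $y$, differs from the common neighbour. Then $yx$ and $yx'$ cannot both be red,
and Builder selects them.
\end{proof}

Let $\ell\in\{0,1,2\}$ be the largest length, up to $2$, of a red path all of whose vertices are
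ends.

\begin{lemma}\label{three}
A position with $j\le 3$ and $s+\ell\ge j+2$ is winning.
\end{lemma}

\begin{proof}
Each of the following three steps preserves the assumptions and decreases the triple $(k,j,-\ell)$
lexicographically.
\begin{itemize}
\item Let $j=3$ and $\ell\le 1$. Choose a red path of length $\ell$ on ends, a vertex $x$ of it, and
an end $y$ of a block that avoids it. Builder tries $xy$. If it is blue, then $j=2$ and $s\ge 4$. If
it is red, then $s$ drops by one and $\ell$ grows.
\item Let $k\ge 1$, $j\le 2$ and $\ell\le 1$. Builder declares a free vertex to be a new block. Both
$j$ and $s$ grow by one.
\item Let $k\ge 1$ and let $x_1x_2x_3$ be a red path on ends. Builder extends $x_3$ by $z$. If the
edge is blue, then $s$ grows by one and $\ell\ge 1$. If it is red, he closes $zx_3x_2x_1$. Then $j$
and $s$ are as before, and $x_2x_3z$ is a red path on ends.
\end{itemize}
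When no step applies, we have $k=0$. If $j=1$, Builder has won. If $j=2$, then either $s\ge 3$, or
$s=\ell=2$ and there is a crossing edge, so Lemma \ref{two}\ref{twoi} applies.

It remains to consider $j=3$, $s\ge 3$ and a red path $x_1x_2x_3$ on ends. By symmetry we may assume
that $x_2x_3$ is crossing. If some block contains no $x_i$, let $y$ be one of its ends. Otherwise
the $x_i$ lie in three different blocks, and we let $y$ be the other end of the block of $x_2$; if
this block is $[x_2]$, we replace it by $[y]$ for a free vertex $y$. Builder tries $yx_3$. If it is
blue, then $j=2$ and $s\ge 3$. If it is red, he closes $yx_3x_2x_1$. Then $j=2$, $s\ge 2$, and the
edge $x_2x_3$ (or $yx_3$, if we made the replacement) is crossing. In both cases Lemma
\ref{two}\ref{twoi} applies.
\end{proof}

\begin{lemma}\label{four}
Let $j=3$ and $s\ge 2$. Suppose that four ends, at least one from each block, are the vertices of a
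red star $K_{1,3}$, or of a red path $x_1x_2x_3x_4$ with $x_1$ and $x_4$ in different blocks. Then
the position is winning.
\end{lemma}

\begin{proof}
We use induction on $k$. Denote the centre of the star by $c$ and its leaves by $x,y,z$.

Suppose that $k\ge 1$ and we have the star. Name the leaves so that $y$ and $z$ lie in different
blocks. Builder extends $x$ by $w$. If the edge is blue, Lemma \ref{three} applies because of the
path $ycz$. If it is red, he closes $wxcy$, and the inductive hypothesis applies to the path $wxcz$.

Suppose that $k\ge 1$ and we have the path. Builder extends $x_2$ by $w$. If the edge is red, he
closes $wx_2x_3x_4$, and the inductive hypothesis applies to the star with leaves $x_1,x_3,w$. So
let it be blue; then $s\ge 3$. If now $k=0$, he closes $x_1x_2x_3x_4$ and uses Lemma
\ref{two}\ref{twoi}. Otherwise he extends $x_3$ by $w'$. If this edge is blue, he closes
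$x_1x_2x_3x_4$ and gets $j=2$, $s\ge 4$. If it is red, he closes $w'x_3x_2x_1$ and gets $j=3$,
$s\ge 3$ and the red path $w'x_3x_4$ on ends. In both cases Lemma \ref{three} applies.

Finally, let $k=0$. Exactly one block $M$ contains two of the four ends.
\begin{itemize}
\item \emph{Star, $M=[x,y]$.} Let $z'$ be the other end of the block of $z$ (with $z'=z$ if it is
trivial). Builder tries $z'x$ and, if it is red, closes $z'xcy$. The ends of the new block are two
leaves of the star, so Lemma \ref{two}\ref{twoii} applies.
\item \emph{Star, $M=[c,x]$.} Builder tries $xy$. If it is blue, then $cz$ is crossing and Lemma
\ref{two}\ref{twoi} applies. If it is red, he closes $yxcz$. Since $y$ is a common red neighbour of
$c$ and $x$, Lemma \ref{two}\ref{twoii} applies.
\item \emph{Path, with $M\ne[x_2,x_3]$ or with $[x_4]$ a block.} Builder closes $x_1x_2x_3x_4$. Then
$x_2x_3$ or $x_3x_4$ is crossing, and Lemma \ref{two}\ref{twoi} applies.
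\item \emph{Path, with blocks $[x_2,x_3]$ and $[x_4,x']$.} Builder tries $x'x_1$. If it is blue, then
$x_3x_4$ is crossing and Lemma \ref{two}\ref{twoi} applies. If it is red, he closes $x'x_1x_2x_3$
and $x_1x_2x_3x_4$, which leaves one block.\qedhere
\end{itemize}
\end{proof}

\subsection{Special positions}

The table names the positions that arise in Builder's strategy. It lists all the blocks and the red
paths that we need. Other coloured edges may be present.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
position & blocks & red paths\\
\hline
$\pA(u,v,b,y)$ & $[u,u^*],\ [v],\ [b,y]$ & $uvb$, and $vhy$ for some $h\ne u^*$\\
$\pA^+(u,v,b,y)$ & as in $\pA$ & $uvby$ (that is, $h=b$)\\
$\pB(u,v,b,y;z)$ & as in $\pA$, and $[z]$ or $[z,z^*]$ & as in $\pA$, and $vz$, where $z\ne h$\\
$\pC(u;c,v,b,y)$ & $[u,u^*],\ [v],\ [b],\ [c,y]$ & $uv$ and $cvby$\\
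$\pD(u,v,w)$ & $[u,u^*],\ [v],\ [w,w^*]$ & $uvw$\\
$\pE(u,w)$ & $[u,u^*],\ [w,w^*]$ & $uw$\\
$\pF_2(x_1,x_2,x_3,x_4)$ & $[x_1],\ [x_2,x^*],\ [x_3,x_4]$ & $x_1x_2x_3x_4$\\
$\pF_3(x_1,x_2,x_3,x_4)$ & $[x_1],\ [x_3,x^*],\ [x_2,x_4]$ & $x_1x_2x_3x_4$\\
$\pF_4(x_1,x_2,x_3,x_4)$ & $[x_1],\ [x_4,x^*],\ [x_2,x_3]$ & $x_1x_2x_3x_4$\\
$\pG(a,u,h,b)$ & $[u,u^*],\ [a,b]$ & $auhb$, where $h$ is not an end\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{AB}
The following positions are winning:
\begin{enumerate}[label=(\roman*)]
\item\label{A2} $\pA$ with $s\ge 2$;
\item\label{A1} $\pA^+$ with $s\ge 1$;
\item\label{B1} $\pB$ with the block $[z]$, $s\ge 1$ and $k\ge 1$;
\item\label{B2} $\pB$ with the block $[z,z^*]$ and $s\ge 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we prove \ref{A2} and \ref{A1} for $k=0$. Builder tries $u^*y$. If it is blue, the ends of the
block $[u,b]$ have the common red neighbour $v$, and Lemma \ref{two}\ref{twoii} applies. If it is
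red, he closes $u^*yhv$ and obtains the block $[u,v]$. If $h\ne u$, he wins by closing $uvhy$. If
$h=u$, we are in case \ref{A2}, so $s\ge 1$. Since $uy$ and $vb$ are crossing, Lemma
\ref{two}\ref{twoi} applies.

In \ref{A2} with $k\ge 1$, Builder extends $v$ by $z$. If the edge is blue, Lemma \ref{three}
applies. If it is red, he closes $zvhy$, and Lemma \ref{four} applies to the star with leaves
$u,b,z$.

We prove the other three parts together by induction on $k$, taking them in order for each $k$.

\ref{A1} Let $k\ge 2$. Builder extends $v$ by $z$. If the edge is blue, Lemma \ref{four} applies to
the path $uvby$. If it is red, we are in case \ref{B1}.

Let $k=1$. Builder extends $u$ by $a$, so that $k=0$. Suppose that $ua$ is blue. Then he tries $av$.
If it is blue, then $s\ge 2$ and $vb$ is crossing, so Lemma \ref{two}\ref{twoi} applies. If it is
red, we have $\pA^+(a,v,b,y)$ with $s\ge 1$. Suppose now that $ua$ is red. Then he tries $u^*a$. If
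it is blue, we have $\pA^+(u,v,b,y)$ with $s\ge 1$. If it is red, he closes $vuau^*$, $uvby$ and
$bvua$, which leaves one block.

\ref{B1} Builder extends $z$ by $w$. If the edge is blue, we are in case \ref{B2}. If it is red, he
closes $zvhy$ and $wzvb$, and we have $\pA^+(u,v,z,w)$ with $s\ge1$.

\ref{B2} Builder tries $z^*b$. If it is blue, we have $\pA(u,v,z,y)$ with $s\ge 2$. If it is red, he
closes $zvhy$, and we have $\pA^+(u,v,b,z^*)$ with $s\ge 1$.
\end{proof}

\begin{lemma}\label{CDE}
The following positions are winning:
\begin{enumerate}[label=(\roman*)]
\item\label{C} $\pC$ with $s\ge 1$ and $k\ge 1$;
\item\label{D} $\pD$ with $s\ge 2$ and $k\ge 2$;
\item\label{E} $\pE$ with $s\ge 2$ and $k\ge 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{C} We use induction on $k$. Builder extends $b$ by $z$. If the edge is blue, we have
$\pB(b,v,c,y;u)$ and Lemma \ref{AB}\ref{B2} applies. So let it be red. If still $k\ge 1$, he closes
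$uvbz$ and obtains $\pC(z;y,b,v,c)$. If $k=0$, he tries $vy$. If it is blue, he closes $uvbz$ and
obtains $\pA^+(z,b,v,c)$ with $s\ge 1$. If it is red, he closes $uvyb$, $byvc$, $yvbz$ and $zbyv$,
which leaves one block.

\ref{D} Builder extends $v$ by $b$. If the edge is blue, Lemma \ref{three} applies. Otherwise he
tries $w^*b$. If it is blue, Lemma \ref{four} applies to the star with leaves $u,w,b$. If it is red,
we have $\pC(u;w,v,b,w^*)$ with $s\ge 1$ and $k\ge 1$.

\ref{E} Builder extends $w$ by $v$. Suppose that $wv$ is red. Then he extends $v$ by $z$. If the edge
is blue, Lemma \ref{three} applies. If it is red, he closes $uwvz$ and obtains $\pD(z,v,w)$. Suppose
now that $wv$ is blue, so $s\ge 3$. He extends $u$ by $z$ and, if $uz$ is red, he tries $zw^*$. If
one of these edges is blue, then $j=2$ and $s+\ell\ge 4$, so Lemma \ref{three} applies. Otherwise we
have $\pD(u,z,w^*)$. Both positions $\pD$ have $s\ge 2$ and $k\ge 2$.
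\end{proof}

\begin{lemma}\label{FG}
The following positions are winning:
\begin{enumerate}[label=(\roman*)]
\item\label{F} $\pF_2$ with $k\ne 1$, $\pF_3$ with $k\ne 0$, and $\pF_4$, each with $s\ge 1$;
\item\label{G} $\pG$ with $s\ge 2$ and $k\ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on $k$.

\ref{F} In $\pF_2$ with $k=0$, Builder closes $x_1x_2x_3x_4$, and Lemma \ref{two}\ref{twoii} applies
to the block $[x_1,x_3]$. In $\pF_4$ with $k=0$, he tries $x^*x_1$. If it is blue, then $x_1x_2$ and
$x_3x_4$ are crossing and Lemma \ref{two}\ref{twoi} applies. If it is red, he wins by closing
$x^*x_1x_2x_3$ and $x_1x_2x_3x_4$.

If $k\ge 1$, Builder extends $x_1$ by $y$. If the edge is blue, Lemma \ref{four} applies. So let it be
red. Closing $x_1x_2x_3x_4$ turns $\pF_2,\pF_3,\pF_4$ into $\pF_3,\pF_4,\pF_2$, respectively, on the
path $yx_1x_2x_3$. The inductive hypothesis covers the new position, unless we started from $\pF_4$
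with $k=2$.

In that case Builder does not close the path, but extends $x_2$ by $z$, so that $k=0$. If the edge is
blue, he closes $yx_1x_2x_3$ and $x_1x_2x_3x_4$. Then $j=2$, $s\ge 2$ and $x_1y$ is crossing, so Lemma
\ref{two}\ref{twoi} applies. If it is red, he closes $x_4x_3x_2z$ and $zx_2x_1y$, and obtains
$\pA^+(y,x_1,x_2,x_3)$ with $s\ge 1$.

\ref{G} Let $k=1$. Builder extends $u$ by $z$. If the edge is blue, Lemma \ref{two}\ref{twoi} applies.
If it is red, he closes $zuhb$, and Lemma \ref{two}\ref{twoii} applies to the block $[a,z]$.

Let $k\ge 2$. Builder tries $u^*a$. Suppose that it is blue, so $[u,b]$ is the only block. He extends
$u$ by $z$ and, if $uz$ is red, closes $zuhb$. Either way $j=1$ and $s+\ell\ge 3$, so Lemma
\ref{three} applies. Suppose now that $u^*a$ is red. He extends $u^*$ by $z$, after which $k\ge 1$. If
the edge is blue, we have $\pG(a,u,h,b)$ with $s\ge 2$ again. If it is red, we have $\pF_3(z,u^*,a,u)$
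with $s\ge 1$.
\end{proof}

The last lemma covers an early blue edge.

\begin{lemma}\label{early}
Let $j\le 3$. Suppose that the blocks are $[u,u^*]$ and $j-1$ trivial ones, and that $u$ and the
vertices of the trivial blocks form a red path starting at $u$. The position is winning if $s\ge 2$
and $k\ge 6-j$, and also if $s=1$ and $k\ge 7-j$.
\end{lemma}

\begin{proof}
We treat $s\ge 2$ before $s=1$, and in each case we take $j=3,2,1$ in this order. Builder extends the
last vertex of the red path by $y$.

Suppose that the edge is blue. If we had $s\ge 2$, Lemma \ref{three} applies. If we had $s=1$, then now
$s=2$. For $j=3$ we get $\pD$ with $k\ge 3$, for $j=2$ we get $\pE$ with $k\ge 4$, and for $j=1$ we get
a single block with $k\ge 5$. All these positions are winning.

Suppose that the edge is red. If we had $j\le 2$, we pass to the case $j+1$. Otherwise the red path is
now $uvby$, with blocks $[v],[b],[y]$, and Builder extends $v$ by $c$. If the edge is red, he closes
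$cvby$ and obtains $\pC(u;c,v,b,y)$ with $s\ge1$ and $k\ge 1$. If it is blue, he closes $uvby$ and
obtains $\pD(y,b,v)$. Here either $s\ge 3$ and Lemma \ref{three} applies, or $s=2$, $k\ge 2$ and Lemma
\ref{CDE}\ref{D} applies.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{strategy}

Let $n\ge 8$ and let $[u]$ be the initial block. Until the first blue edge appears, Builder plays as
follows.
\begin{itemize}
\item Stage 1. He extends $u$ by $v$, then $u$ by $x_1$, then $v$ by $y_1$. Now $k=n-4\ge 4$.
\item Stage 2. Suppose that he has a red double star with centres $u,v$, leaves $x_1,\ldots,x_t$ at $u$
and leaves $y_1,\ldots,y_t$ at $v$. As long as $k\ge 4$, he extends $u$ by $x_{t+1}$ and then $v$ by
$y_{t+1}$. The stage ends with $t\ge 2$ and $k\in\{2,3\}$.
\item Stage 3. He extends $x_1$ by $x'$ and then $y_1$ by $y'$. If $n$ is odd, he also extends $x'$ by
$x''$. Now $k=0$.
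\end{itemize}
We have $s=0$ while all edges are red, and $s=1$ just after the first blue edge. The red tree joins
each of the following pairs by a path of length three, as soon as both vertices are in it:
$$x_iy_{i'}\ \ (\text{all } i,i'),\qquad vx',\quad x'x_2,\qquad uy',\quad y'y_2,\qquad ux''.$$
We say that Builder \emph{forces} such an edge when he closes the corresponding path. In particular,
he can force any path that alternates between the leaves at $u$ and the leaves at $v$.

\subsection{No blue edge in the three stages}

Builder forces the path $vx'x_2\ldots y_2y'u$, whose middle part alternates through all $2t$ leaves.
If $n$ is odd, he also forces $ux''$. This gives one block with $k=s=0$.

\subsection{First blue edge in Stage 3}

If $x_1x'$ is blue, then $k\ge 1$. Builder forces $x_1y_1$ and an alternating path from $x_2$ to $y_2$
through all the other leaves. He obtains $\pC(y_1;y_2,v,u,x_2)$ and wins by Lemma \ref{CDE}\ref{C}.

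If $y_1y'$ is blue, he forces $y_1x_1$ and $vx'x_2y_2\ldots x_ty_t$, and obtains $\pA^+(x_1,u,v,y_t)$.
If $x'x''$ is blue, he forces $x'x_2y_1$ and a path that starts with $uy'y_2$ and alternates through
all the other leaves. It ends at some $x_i$, so he obtains $\pA^+(y_1,v,u,x_i)$. In both cases he wins
by Lemma \ref{AB}\ref{A1}.

\subsection{First blue edge in Stage 2}\label{stage2}

If $vy_{t+1}$ is blue, then $k\ge 2$. Builder forces $x_1y_1\ldots x_ty_t$, obtains
$\pB(v,u,x_1,y_t;x_{t+1})$ and wins by Lemma \ref{AB}\ref{B1}.

Suppose that $ux_{t+1}$ is blue, and write $u^*=x_{t+1}$. Builder forces the path
$x_1y_1\ldots y_{t-1}x_t$, which is a single vertex if $t=1$. The other blocks are $[u,u^*]$, $[v]$ and
$[y_t]$. He extends $v$ by $z$, after which $k\ge 2$. If $vz$ is red, he forces $x_ty_t$, obtains
$\pB(u,v,y_t,x_1;z)$ and wins by Lemma \ref{AB}\ref{B1}.

If $vz$ is blue, then $s=2$ and he tries $u^*v$. If this edge is red, he closes $u^*vux_1$ and obtains
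$\pF_2(y_t,v,u,x_t)$ with $s=1$. If it is blue, he forces $x_ty_t$ and obtains $\pG(x_1,u,v,y_t)$ with
$s=2$. In both cases he wins by Lemma \ref{FG}.

\subsection{First blue edge in Stage 1}\label{stage1}

If the first blue edge appears in round $j\le 3$, then the position is as in Lemma \ref{early}, with $j$
blocks, $s=1$ and $k=n-j-1\ge 7-j$. Hence it is winning. This completes the proof of Theorem
\ref{main2}.\qed

\section{Proof of Theorem \ref{main}}\label{last}

For $n\ge 8$ the bound is Theorem \ref{main2}. Let $n=7$, so that $N=13$ and the starting slack is $1$.
Until the first blue edge appears, Builder plays Stage 1 and then extends $u$ by $x_2$, $v$ by $y_2$ and
$u$ by $x_3$.

Just after a first blue edge we have $s=2$. If it appears in round $j\le 3$, then $k=6-j$ and Lemma
\ref{early} applies. If it is $vy_2$, then $k=1$ and Builder wins as in the first paragraph of Section
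\ref{stage2}. If it is $ux_{t+1}$ with $t\in\{1,2\}$, he forces $x_1y_1\ldots x_ty_t$, obtains
$\pA(u,v,y_t,x_1)$ and wins by Lemma \ref{AB}\ref{A2}.

If all six edges are red, then $k=0$ and $s=1$, and Builder tries $vx_1$. If it is blue, he forces
$x_1y_1x_2y_2x_3$, and Lemma \ref{two}\ref{twoii} applies to the block $[v,x_3]$. If it is red, he
closes $x_2ux_1v$, $x_3ux_1v$, $ux_1vy_1$ and $ux_1vy_2$, and forces $x_3y_1$ and $y_2x_1$. The path
$x_2vx_3y_1uy_2x_1$ is then blue, and $13$ rounds have been played.\qed

\end{document}
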